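\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,geometry,enumerate}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Hy}{\mathbb H}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\OO}{\mathcal O}
\newcommand{\Sg}{\mathfrak S}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Isom}{Isom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

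\title{Finite Poincar\'e Presentations of Lattices Acting on Symmetric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Motivated by unit groups of integral group rings, Jespers, Kiefer and del R\'{\i}o extended the presentation part of Poincar\'e's Polyhedron Theorem to the Hilbert modular group of a real quadratic field. They showed that their presentation is finite when the class number is one. We extend the method to every discrete group of isometries of a symmetric space of non-compact type, and we determine exactly when the Dirichlet domain of a lattice gives a finite presentation. This happens if and only if the metric is proportional to the Killing metric on each non-cocompact irreducible factor of the lattice. Otherwise every Dirichlet domain has infinitely many sides, as happens for $\PSL_2(\Z[\sqrt[3]{2}])$ on $\Hy^2\times\Hy^3$ with the usual metric. We also prove that the Ford domain gives a finite presentation of $\PSL_2$ over the integers of every number field, whatever its class number.
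\end{abstract}

\section{Introduction}

The unit group of the integral group ring $\Z G$ of a finite group $G$ is, up to commensurability, the product of an abelian group and of the norm one groups $\SL_1(\OO)$ of orders $\OO$ in the simple components of $\Q G$. Each $\SL_1(\OO)$ acts discontinuously on a symmetric space, and one would like to read off a presentation from a fundamental domain. For a quaternion algebra the space is $\Hy_{r,s}=(\Hy^2)^r\times(\Hy^3)^s$. If $r+s>1$, the curvature is not constant and the classical theorem of Poincar\'e \cite{JKR2,Rat} does not apply.

Jespers, Kiefer and del R\'{\i}o \cite{JKR} asked whether Poincar\'e's method is valid on $\Hy_{r,s}$, what the sides of a fundamental domain should be, and how to calculate such domains. They treated $\PSL_2(R)$ acting on $\Hy^2\times\Hy^2$, for $R$ the ring of integers of a real quadratic field, using a Ford domain that goes back to Cohn \cite{Cohn}. Their main theorem says that the side pairing transformations, with the pairing and cycle relations, present this group. They proved that the presentation is finite if $R$ is a principal ideal domain, and left its finiteness open otherwise.

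We answer the first two questions on every symmetric space $X$ of non-compact type, and we settle the finiteness problem. On each irreducible factor $X_v$ of $X$, an invariant Riemannian metric is a multiple $c_v>0$ of the Killing form. A lattice $\Gamma\subset\Isom(X)$ contains with finite index a product of irreducible lattices $\Gamma_j$, each acting on a product of some of the $X_v$. We call the metric \emph{balanced} for $\Gamma$ if, for every non-cocompact $\Gamma_j$, the factors on which $\Gamma_j$ acts all have the same $c_v$. The Killing metric is balanced for every lattice. Our results are as follows (Theorems~\ref{Main} and~\ref{MainFord}).
\begin{enumerate}[(1)]
\item Every discrete subgroup of $\Isom(X)$ is presented by the side pairing transformations and the pairing and cycle relations of any of its Dirichlet domains.
\item For a lattice, this presentation is finite if and only if the metric is balanced. In that case the domain meets only finitely many of its translates. In every other case it has infinitely many sides, wherever its centre lies.
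\item For the ring of integers $R$ of any number field, the Ford domain of $\PSL_2(R)$ meets only finitely many of its translates and gives a finite presentation. In particular, the presentation of \cite{JKR} is always finite.
\end{enumerate}
So the method yields a finite presentation for every simple component of $\Q G$, with no restriction on character degrees or class numbers. The metric on $\Hy_{r,s}$ used in \cite{JKR}, with curvature $-1$ on all factors, is not always balanced (Corollary~\ref{Orders}).

Lattices have long been known to be finitely presented, and there are other ways to obtain presentations, such as Macbeath's theorem \cite{Mac} and the Vorono\"{\i} algorithm of \cite{BCNS}. Our proof of (1) is the classical argument with a dual complex, with the sides and edge loops of \cite{JKR} as a model. The main work is (2). In real hyperbolic space, Dirichlet domains of lattices are known to have finitely many sides; see Siegel \cite{Sie} for the plane and \cite[Chapter~12]{Rat} in general. Maass and Herrmann used the Riemannian metric to construct fundamental domains of Hilbert modular groups; see \cite{Tam}. We claim no novelty for the finiteness of Dirichlet domains in rank one or for totally real Hilbert modular groups, but we know of no earlier result for general lattices, nor of the converse. Recent work in higher rank replaces the Riemannian distance by Selberg's invariant \cite{Du,Kap} or by a Finsler metric \cite{DR}, and our results do not concern those domains.

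The closest general result is Siegel's conjecture, proved by Ji \cite{Ji} and Leuzinger \cite{Leu}. It compares distances in a Siegel set and in $\Gamma\backslash X$ up to an additive constant. We share with that work the use of Busemann functions as heights. An additive error is too coarse here, however, because the distances from a point high in a cusp to competing orbit points can differ by exponentially small amounts. Lemma~\ref{Taylor} controls these differences. Our proofs give no bound for the number of sides, and we do not address the effective calculation of the domains.

Section 2 recalls what we need on symmetric spaces and reduction theory. Section 3 introduces the fundamental domains, and Section 4 proves their finiteness properties. Section 5 treats generators and shows that an unbalanced metric gives infinitely many. Section 6 treats relations and contains the main theorems. A topological lemma is left to the appendix.

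\section{Background}

For the geometric facts below see \cite{Ebe}. Let $\G$ be the identity component of $\Isom(X)$ and $\fg=\bigoplus\fg_v$ its Lie algebra. Through the adjoint representation, $\G$ is a closed subgroup of $\SL(\fg)$. Let $B_0$ be the Killing form. The metric is given by $B=\sum c_vB_0|_{\fg_v}$.

A point $p\in X$ determines a Cartan involution $\theta_p$, with $(-1)$-eigenspace $\fp_p$, and an inner product $\langle U,V\rangle_p=-B(U,\theta_pV)$ on $\fg$. We write $|\cdot|_p$ for the norm on $\fg$ and on its exterior powers. We have $|V|_{gp}=|g\inv V|_p$, so the norms at two points at bounded distance are uniformly equivalent. The map $\fp_p\to X$, $Y\mapsto e^Yp$, is the Riemannian exponential, and it does not decrease distances. For $Y\in\fp_p$, the operator $\ad Y$ is self-adjoint and $B(Y,V)=\langle Y,V\rangle_p$. If $gp=e^Yp$ then $gg^*=e^{2Y}$, where $*$ is the adjoint at $p$.

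Choose $x_0\in X$, a maximal abelian subspace $\fa_0\subset\fp_{x_0}$ and a closed Weyl chamber $\fa_0^+$. Let $\fs$ be the sum of $\fa_0$ and the positive root spaces. The group $S=\exp\fs$ acts simply transitively on $X$, and $V\mapsto e^Vx_0$ is a diffeomorphism $\fs\to X$. For $H\in\fa_0^+$ and $V\in\fs$ put
\[
b_H(e^Vx_0)=-B(H,V),\qquad \phi_H(e^Vx_0)=e^Ve^Hx_0 .
\]
Then $b_H$ is $|H|$ times the Busemann function of the ray $e^{tH}x_0$, so it is convex and $|H|$-Lipschitz. An element of $S$ commutes with $\phi_H$ and changes $b_H$ by an additive constant. Moreover,
\begin{equation}\label{flow}
d(x,\phi_Hx)=|H|,\qquad b_{H'}(\phi_Hx)=b_{H'}(x)-B(H,H').
\end{equation}
If $q=sx_0$ with $s\in S$, then $sH\in\fp_q$ and $\phi_Hq=e^{sH}q$.

For the splitting of a lattice into irreducible ones see \cite[Chapter~V]{Rag}. For the rest of this section $\Gamma$ is an irreducible non-cocompact lattice in $\G$.

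If $X$ has rank at least two, then $\Gamma$ is arithmetic by Margulis' theorem (see \cite[Chapter~5]{Mor}). Precisely, $\G=\mathbf G(\R)^\circ$ and $\Gamma$ is commensurable with $\mathbf G(\Z)$, where $\mathbf G$ is obtained by restriction of scalars from an isotropic, absolutely simple adjoint group over a number field. In particular,
\begin{equation}\label{rational}
\text{a non-zero vector of }\fg_\Q\text{ has non-zero projection to every }\fg_v .
\end{equation}
A \emph{cusp} is then a pair $(P,\fa)$, where $P$ is the intersection of $\G$ with a minimal parabolic $\Q$-subgroup and $\fa$ is the Lie algebra of a maximal $\Q$-split torus in that subgroup. If $X$ has rank one, a cusp consists of a proper parabolic subgroup $P$ whose unipotent radical meets $\Gamma$ in a lattice, and the Lie algebra $\fa$ of a maximal $\R$-split torus in $P$.

A cusp determines root spaces $\fg_\beta$ for $\fa$, simple roots $\alpha_1,\dots,\alpha_l$, and the dual basis $\omega_1,\dots,\omega_l$ of $\fa$. The $\omega_i$ span the closed chamber $\fa^+$. We always choose $x_0$ and $\fa_0^+$ with $\fa^+\subset\fa_0^+$, so that $S\subset P$. A \emph{Siegel set} of the cusp is a set
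\[
\Sg=\{\phi_H(x): x\in\Omega,\ H\in\fa^+\},\qquad \Omega\subset X\text{ compact}.
\]
Let $\fn_i$ be the sum of the positive eigenspaces of $\ad\omega_i$, and let $e_i$ generate the top exterior power of $\fn_i$. An element of $\G$ that fixes all the $e_i$ lies in $P$. For a positive root $\beta$, let $\fu_\beta$ be the sum of the $\fg_{\beta'}$ such that $\beta'\ge\beta$ on $\fa^+$. This space is $P$-invariant.

The following statement is the reduction theory of Borel and Harish-Chandra \cite[\S\S13, 15]{Bor} and, in rank one, of Garland and Raghunathan \cite{GR}.

\begin{proposition}\label{Reduction}
There are finitely many Siegel sets, belonging to possibly different cusps, whose $\Gamma$-translates cover $X$. For every cusp the following hold.
\begin{enumerate}[(i)]
\item Each orbit $\Gamma e_i$ has finite intersection with every bounded set.
\item Each $\fu_\beta$ is spanned by vectors $V$ with $e^V\in\Gamma$, and $\Gamma\cap\exp\fn_i$ is cocompact in $\exp\fn_i$.
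\end{enumerate}
\end{proposition}

In the arithmetic case, (i) and (ii) hold because $\fn_i$ and $\fu_\beta$ are defined over $\Q$. In rank one, (i) expresses that the distinct translates of a small horoball are disjoint. Also, in rank one $\fu_\beta$ is $\fn_1$ or $[\fn_1,\fn_1]$, so (ii) is a standard property of lattices in nilpotent groups \cite[Chapter~II]{Rag}.

The next lemma shows where the constants $c_v$ enter. Write $\omega_i=\sum_v\omega_{i,v}$ with $\omega_{i,v}\in\fg_v$, and put $\omega_i'=\sum_vc_v\inv\omega_{i,v}\in\fa_0^+$.

\begin{lemma}\label{Height}
There is $\kappa_i>0$ such that $\log|e_i|_x=\log|e_i|_{x_0}+\kappa_ib_{\omega_i'}(x)$ for all $x\in X$. Hence, for every $p\in X$, the set $b_{\omega_i'}(\Gamma p)$ has only finitely many elements below any given bound.
\end{lemma}

\begin{proof}
For $V\in\fs$ we have $|e_i|_{e^Vx_0}=e^{-\tr(\ad V|\fn_i)}|e_i|_{x_0}$ and $B(\omega_i',V)=B_0(\omega_i,V)$. So we must show that the forms $\tr(\ad V|\fn_i)$ and $B_0(\omega_i,V)$ are proportional on $\fs$. Both vanish on the positive root spaces and are positive at $\omega_i$. This suffices in rank one.

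In the arithmetic case let $\fg(j)$ be the $j$-eigenspace of $\ad\omega_i$. For $V\in\fa_0$ the two forms are
\[
\sum_{j>0}\tr(\ad V|\fg(j))\qquad\text{and}\qquad\sum_jj\,\tr(\ad V|\fg(j)).
\]
The determinants on the spaces $\fg(j)$ are $\Q$-characters of the centralizer of $\omega_i$. This centralizer is a Levi factor of a maximal parabolic $\Q$-subgroup, so its group of $\Q$-characters has rank one. Hence the forms are proportional.

The last assertion follows from $|e_i|_{\gamma p}=|\gamma\inv e_i|_p$ and Proposition~\ref{Reduction}(i).
\end{proof}

\section{Fundamental Domains}

Let $n=\dim X$ and let $\Gamma$ be a discrete subgroup of $\Isom(X)$.

\begin{definition}\label{Polyhedron}
A \emph{fundamental polyhedron} of $\Gamma$ is a closed connected set $\F\subset X$ with the following properties.
\begin{enumerate}[(i)]
\item The \emph{tiles} $\gamma\F$, $\gamma\in\Gamma$, form a locally finite cover of $X$ and have pairwise disjoint interiors.
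\item Near each boundary point $x$, the set $\F$ is given by finitely many analytic inequalities $f_j\ge0$, where $f_j(x)=0$ and some tangent vector $\xi$ at $x$ satisfies $df_j(\xi)>0$ for all $j$.
\end{enumerate}
\end{definition}

By the implicit function theorem, $\F$ is locally the region above the graph of a continuous function. So it is a topological manifold with boundary. In particular, $\F$ is the closure of its interior $\F^\circ$, and
\begin{equation}\label{interior}
U\cap\F^\circ\text{ is connected for every connected, relatively open }U\subset\F .
\end{equation}

For $p\in X$ put
\[
D(p)=D_\Gamma(p)=\{z\in X: d(z,p)\le d(z,\gamma p)\text{ for all }\gamma\in\Gamma\}.
\]
If $o$ has trivial stabilizer in $\Gamma$, we call $D(o)$ a \emph{Dirichlet domain}. Such points $o$ are dense.

\begin{lemma}\label{Dirichlet}
Every Dirichlet domain is a fundamental polyhedron.
\end{lemma}

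\begin{proof}
The set $D(o)$ is star-shaped about $o$. As $\Gamma$ is discrete, the tiles form a locally finite cover. For the same reason, all but finitely many of the analytic functions $f_\gamma=d(\cdot,\gamma o)^2-d(\cdot,o)^2$ are positive on a given compact set.

Suppose that $f_\gamma(x)=0$ with $\gamma\neq1$. Let $\xi,\xi'$ be the tangent vectors at $x$ with exponentials $o$ and $\gamma o$. They are distinct and have equal length, so $df_\gamma(\xi)=2\langle\xi-\xi',\xi\rangle>0$. This proves (ii). It also shows that $D(o)\cap\gamma D(o)$ lies in a smooth hypersurface, which completes the proof of (i).
\end{proof}

Now let $K$ be a number field with ring of integers $R$ and with $r$ real and $s$ complex places $v$. Put $n_v=[K_v:\R]$. The group $\PSL_2(R)$ acts on $\Hy_{r,s}$, whose points we write as $Z=(x_v,y_v)_v$ with $x_v\in K_v$ and $y_v>0$. For $(c,d)\in K^2$ put
\[
Q_v=|cx_v+d|_v^2+|c|_v^2y_v^2,\qquad \|cZ+d\|=\prod_vQ_v^{n_v},\qquad h(Z)=\prod_vy_v^{n_v},
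\]
where $|\cdot|_v$ is the ordinary real or complex modulus. If $g\in\SL_2(K)$ has second row $(c,d)$, then $y_v(gZ)=y_v/Q_v$ and $h(gZ)=h(Z)/\|cZ+d\|$.

Choose a compact convex fundamental polytope $\Pi\subset K\otimes\R$ for the maps $x\mapsto\zeta^2x+b$, where $\zeta\in R$ is a root of unity and $b\in R$. Choose also a fundamental parallelepiped $\Pi'$ for the lattice $\{(2\log|u|_v)_v:u\in R^\times\}$ in the hyperplane $\sum n_vt_v=0$. Then
\[
\F_\infty=\{Z: (x_v)_v\in\Pi,\ (\log y_v)_v\in\Pi'+\R(1,\dots,1)\}
\]
is a fundamental domain for the upper triangular subgroup. The \emph{Ford domain} is
\[
\F=\{Z\in\F_\infty:\|cZ+d\|\ge1\text{ whenever }cR+dR=R\}.
\]
It consists of the points of $\F_\infty$ that maximize $h$ on their orbit. For real quadratic $K$ and suitable $\Pi,\Pi'$, it is the domain of \cite{JKR}.

\begin{lemma}\label{Ford}
The Ford domain is a fundamental polyhedron of $\PSL_2(R)$.
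\end{lemma}

\begin{proof}
Let $Z$ range over a compact set and suppose that $\|cZ+d\|$ is bounded, with $c,d\in R$. After multiplying $(c,d)$ by a unit, the ratios of the $Q_v$ are bounded. Then each $Q_v$ is bounded, which leaves finitely many pairs $(c,d)$. So $h$ attains a maximum on every orbit, the tiles cover, and locally only finitely many of the inequalities defining $\F$ matter.

If $\gamma Z\in\F$, then the second row of $\gamma$ satisfies $\|cZ+d\|\le1$, and the ratios of its $Q_v$ are bounded because $\gamma Z\in\F_\infty$. This again leaves finitely many rows. A row determines $\gamma$ up to a translation, and $\Pi$ is compact. Hence the cover is locally finite. If both $Z$ and $\gamma Z$ lie in $\F$ and $\gamma\ne1$, then either $Z\in\partial\F_\infty$, or $c\neq0$ and $\|cZ+d\|=1$. So the tiles have disjoint interiors.

In the coordinates $(x_v,\log y_v)$, the set $\F_\infty$ is a convex polyhedron, invariant under the flow of $\xi_0=\sum y_v\,\partial/\partial y_v$. Every $\|cZ+d\|$ with $c\ne0$ has positive derivative along $\xi_0$. So in (ii) we can take for $\xi$ a vector pointing into $\F_\infty^\circ$ plus a large multiple of $\xi_0$.

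Finally, $\|cZ+d\|\ge\Nm(c)^2h(Z)^2$. Hence $\F$ contains the connected set $\F_\infty\cap\{h\ge1\}$, and the flow of $\xi_0$ carries every point of $\F$ to this set inside $\F$.
\end{proof}

\section{Finiteness Properties of the Fundamental Domains}

We begin with an estimate valid for every invariant metric. Its point is that the error term is quadratic in the norm of $V$ at $z$, and only logarithmic in the norm at $p$.

\begin{lemma}\label{Taylor}
Let $z=e^Yp$ with $Y\in\fp_p$. Let $V\in\fg$ satisfy $|V|_z\le\epsilon$ and $|V|_p\le e^\tau\epsilon$, where $\tau\ge0$. Then
\[
\bigl|d(p,e^Vz)^2-d(p,z)^2-2B(Y,V)\bigr|\le2\dim\fg\cdot(1+\tau)\epsilon^2 .
\]
\end{lemma}

\begin{proof}
Write $e^{tV}z=e^{Y(t)}p$ with $Y(t)\in\fp_p$, and put $f(t)=d(p,e^{tV}z)^2=d(e^{-tV}p,z)^2$. The first variation formula gives $f'(t)=2\langle Y(t),V\rangle_p$. So it suffices to prove $|f''|\le4\dim\fg\cdot(1+\tau)\epsilon^2$. Since $|V|_{e^{tV}z}=|V|_z$, it is enough to do so at $t=0$.

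Differentiating $e^{2Y(t)}=e^{tV}e^{2Y}e^{tV^*}$, where $V^*=-\theta_pV$, gives
\[
\frac{e^{2\ad Y}-1}{\ad Y}\,Y'(0)=V+e^{2\ad Y}V^* .
\]
Let a subscript $\lambda$ denote the component in the $\lambda$-eigenspace of $\ad Y$. Then
\[
Y'(0)_\lambda=k(\lambda)\bigl(e^{-2\lambda}V_\lambda+(V_{-\lambda})^*\bigr),\qquad
k(\lambda)=\frac{\lambda}{1-e^{-2\lambda}},\quad k(0)=\frac12 .
\]
With $u_\lambda=e^{-\lambda}|V_\lambda|_p$ we obtain
\[
|f''(0)|\le2\sum_\lambda k(\lambda)\,u_\lambda(u_\lambda+u_{-\lambda}).
\]
The two hypotheses give $u_\lambda\le\epsilon\min(1,e^{\tau-\lambda})$. As $0<k(\lambda)\le\frac12+\max(\lambda,0)$, it follows that $k(\lambda)u_\lambda\le(1+\tau)\epsilon$. Also $u_\lambda+u_{-\lambda}\le2\epsilon$, and there are at most $\dim\fg$ eigenvalues.
\end{proof}

For $H\in\fa_0^+$ and $q,w\in X$ define
\[
E_H(q,w)=d(q,w)^2+2b_H(w)-2b_H(q)+|H|^2 .
\]

\begin{lemma}\label{Excess}
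\begin{enumerate}[(i)]
\item $d(w,\phi_Hq)^2\le E_H(q,w)$.
\item If $q$ and $x$ range over a compact set, then $E_H(q,\phi_Hx)$ is bounded, uniformly in $H\in\fa_0^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $E_H(q,w)\ge(d(q,w)-|H|)^2\ge0$, and $E_H(q,\phi_Hq)=0$ by \eqref{flow}. The Hessian of $E_H(q,\cdot)$ is at least twice the metric, because $X$ is non-positively curved and $b_H$ is convex. Integrate along the geodesic from the minimum $\phi_Hq$ to $w$.

(ii) By $S$-invariance we may take $q=x_0$ and $x=e^Vx_0$, with $V\in\fs$ bounded. Then
\[
E_H(x_0,\phi_Hx)=d(x_0,e^Ve^Hx_0)^2-|H|^2-2B(H,V).
\]
The eigenvalues of $\ad H$ on $\fs$ are non-negative, so $|V|_{e^Hx_0}\le|V|_{x_0}$. Apply Lemma~\ref{Taylor} with $\tau=0$.
\end{proof}

The following proposition is the heart of the paper.

\begin{proposition}\label{Siegel}
Let $\Gamma$ be an irreducible non-cocompact lattice in $\G$, and let $X$ carry the Killing metric. For every Siegel set $\Sg$ and every $p\in X$, only finitely many $\gamma\in\Gamma$ satisfy $\Sg\cap D(\gamma p)\neq\emptyset$.
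\end{proposition}

\begin{proof}
Suppose that there are distinct $\gamma_k\in\Gamma$ and points $z_k=\phi_{H_k}(x_k)\in D(q_k)$, where $q_k=\gamma_kp$, $H_k\in\fa^+$ and the $x_k$ are bounded. Below, $C$ denotes constants independent of $k$. Since the metric is the Killing metric, $\omega_i'=\omega_i$.

\emph{Step 1: the $q_k$ may be taken in one orbit of $\Gamma\cap P$.}
By Lemma~\ref{Height}, we can pass to a subsequence along which each $b_{\omega_i}(q_k)$ is non-decreasing. As $H_k$ is a non-negative combination of the $\omega_i$, we get $b_{H_k}(q_k)\ge b_{H_k}(q_1)$. Also $d(q_k,z_k)\le d(q_1,z_k)$. So Lemma~\ref{Excess}(ii) gives
\begin{equation}\label{Ebound}
E_{H_k}(q_k,z_k)\le E_{H_k}(q_1,z_k)\le C .
\end{equation}
By Lemma~\ref{Excess}(i), $d(\phi_{H_k}x_k,\phi_{H_k}q_k)\le C$. Then \eqref{flow} shows that $b_{\omega_i}(q_k)-b_{\omega_i}(x_k)$ is bounded. Hence $|\gamma_k\inv e_i|_p$ is bounded for all $i$.

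By Proposition~\ref{Reduction}(i), after passing to a further subsequence and renumbering, the vectors $\gamma_k\inv e_i$ do not depend on $k$. The distinct elements $\delta_k=\gamma_k\gamma_1\inv$ then fix all $e_i$. So they lie in $P$ and, by Lemma~\ref{Height}, they preserve $b_H$ for all $H\in\fa^+$.

Put $q=q_1$ and $w_k=\delta_k\inv z_k\in D(q)$. Then $E_{H_k}(q,w_k)=E_{H_k}(q_k,z_k)\le C$ by \eqref{Ebound}. Write $q=sx_0$ with $s\in S$, and put $A_k=sH_k\in\fp_q$. Lemma~\ref{Excess}(i) yields
\begin{equation}\label{close}
d(w_k,e^{A_k}q)\le C .
\end{equation}

\emph{Step 2: if $w_k=e^{Y_k}q$ with $Y_k\in\fp_q$, then $e^{2Y_k}e^{-2A_k}$ is bounded.}
We use the orthogonal decomposition of $\fg$ at $q$ into the spaces $s\fg_\beta$, including $\beta=0$. The operator $\ad A_k$ acts on $s\fg_\beta$ by $\beta(H_k)$. Put $W_k=Y_k-A_k$. By \eqref{close}, $|W_k|_q\le C$.

Fix a positive root $\beta$ and a vector $V\in\fu_\beta=s\fu_\beta$ with $e^V\in\Gamma$. By \eqref{close},
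\[
|V|_{w_k}\le C|e^{-\ad A_k}V|_q\le Ce^{-\beta(H_k)} .
\]
Since $w_k\in D(q)$, we have $d(q,e^{\pm V}w_k)\ge d(q,w_k)$ for both signs. So Lemma~\ref{Taylor}, applied to $\pm V$ with $\tau=\beta(H_k)$, gives
\[
|\langle Y_k,V\rangle_q|\le C(1+\beta(H_k))e^{-2\beta(H_k)} .
\]
By Proposition~\ref{Reduction}(ii), finitely many such $V$ span $\fu_\beta\supset s\fg_\beta$. Therefore the component of $Y_k$ in $s\fg_\beta$, which is also that of $W_k$, obeys the same bound.

For $a\ge0$ we have $\int_0^2e^{ta}dt\le Ce^{2a}/(1+a)$, and $e^{t\ad A_k}$ does not expand the remaining components of $W_k$. Hence
\[
\int_0^2|e^{t\ad A_k}W_k|_q\,dt\le C .
\]
The operator $M(t)=e^{tY_k}e^{-tA_k}$ satisfies $M(0)=1$ and $M'(t)=M(t)\ad(e^{t\ad A_k}W_k)$. By Gronwall's inequality, $M(2)$ is bounded.

\emph{Step 3: the $\delta_k$ are bounded.}
Write $x_k=s_kq$, with $s_k\in S$ bounded, and put $g_k=\delta_k\inv s_k\in P$. Then $w_k=g_ke^{A_k}q$, so $e^{2Y_k}=g_ke^{2A_k}g_k^*$. Equivalently,
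\begin{equation}\label{product}
e^{2Y_k}e^{-2A_k}=g_k\,\bigl(e^{-2A_k}g_ke^{2A_k}\bigr)^* .
\end{equation}
By \eqref{close}, the elements $e^{-A_k}g_ke^{A_k}\in P$ are bounded. An element of $P$ maps $s\fg_\beta$ into the sum of the $s\fg_{\beta'}$ with $\beta'\ge\beta$ on $\fa^+$. So conjugating it by $e^{-A_k}$ multiplies its matrix blocks by numbers in $(0,1]$. Hence $e^{-2A_k}g_ke^{2A_k}$ is bounded, and so is its inverse, as the determinant is $1$.

By Step 2 and \eqref{product}, the $g_k$ are bounded in $\G$. So the $\delta_k$ are bounded, which contradicts the discreteness of $\Gamma$.
\end{proof}

\begin{theorem}\label{Finite}
Let $\Gamma$ be a lattice in $\Isom(X)$ for which the metric is balanced. For all $p,q\in X$, only finitely many $\gamma\in\Gamma$ satisfy $D(p)\cap\gamma D(q)\neq\emptyset$.
\end{theorem}

\begin{proof}
If $\Gamma$ is cocompact, then $D(p)$ and $D(q)$ are compact and the assertion is clear.

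Let $\Gamma\subset\G$ be irreducible and non-cocompact. After rescaling, the metric is the Killing metric. Take the finitely many Siegel sets of Proposition~\ref{Reduction}. If $z\in D(p)\cap D(\gamma q)$, choose $\eta\in\Gamma$ such that $\eta z$ lies in one of them. That Siegel set meets $D(\eta p)$ and $D(\eta\gamma q)$. By Proposition~\ref{Siegel}, both $\eta$ and $\eta\gamma$ belong to a finite set.

The assertion passes to products, because $D_{\Gamma_1\times\Gamma_2}(p_1,p_2)=D_{\Gamma_1}(p_1)\times D_{\Gamma_2}(p_2)$. It also passes from a subgroup $\Gamma'$ of finite index to $\Gamma$. Indeed, $D_\Gamma(p)\subset D_{\Gamma'}(p)$, and $\gamma'\rho D_\Gamma(q)\subset\gamma'D_{\Gamma'}(\rho q)$ for $\gamma'\in\Gamma'$ and $\rho$ in a finite set of coset representatives. This covers all lattices.
\end{proof}

The Ford domain does not depend on the metric, and for it the argument is elementary.

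\begin{theorem}\label{FordFinite}
For every number field $K$, the Ford domain $\F$ of $\PSL_2(R)$ meets only finitely many of its translates.
\end{theorem}

\begin{proof}
By reduction theory \cite{Bor}, $\Hy_{r,s}$ is covered by the $\SL_2(R)$-translates of finitely many sets $g\Sg$, where $g\in\SL_2(K)$ and, for some $C$,
\[
\Sg=\{Z: |x_v|_v\le C,\ y_v\ge C\inv,\ y_v\le Cy_{v'}\text{ for all }v,v'\}.
\]
As in the previous proof, it suffices to show that, for fixed $g$, only finitely many $\gamma\in\SL_2(R)g$ satisfy $\gamma\Sg\cap\F\neq\emptyset$. Let $\Theta$ be the set of second rows of the elements of $\SL_2(R)g$. It is contained in $m\inv R^2$ for some integer $m$.

Suppose that $Z\in\Sg$ and $\gamma Z\in\F$. Let $(c,d)$ be the second row of $\gamma$, and put $y=\max y_v$. Then $(c,d)$ minimizes $\|cZ+d\|$ on $\Theta$. The ratios of the corresponding $Q_v$ are bounded, because $Z\in\Sg$ and $\gamma Z\in\F_\infty$.

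If $\Theta$ contains a row $(0,d_0)$, then $\prod Q_v^{n_v}\le\Nm(d_0)^2$. So each $Q_v$ is bounded, and hence so are $c$ and $d$.

Otherwise, fix $(c_0,d_0)\in\Theta$ with $|\Nm(c_0)|$ minimal. We have $\|cZ+d\|\le\|c_0Z+d_0\|=O(y^{2[K:\Q]})$. So $|c|_v^2y_v^2\le Q_v=O(y^2)$, and $c$ is bounded. Dividing the same inequality by $\Nm(c)^2h(Z)^2\ge\Nm(c_0)^2h(Z)^2$ gives
\[
\prod_v\Bigl(1+\frac{|x_v+d/c|_v^2}{y_v^2}\Bigr)^{n_v}\le\prod_v\Bigl(1+\frac{|x_v+d_0/c_0|_v^2}{y_v^2}\Bigr)^{n_v}=1+O(y^{-2}).
\]
Thus $d/c$ is bounded, and so is $d$.

In both cases there are finitely many possible rows. A row determines $\gamma$ up to a left factor $x\mapsto x+b$ with $b\in R$. For a fixed $\gamma$ with first column $(a,c)$, the coordinates $x_v(\gamma Z)$ are bounded on $\Sg$. This is clear if $c=0$, and otherwise $|x_v(\gamma Z)-a/c|_v\le|c|_v^{-2}y_v\inv$. As $\Pi$ is compact, only finitely many $b$ occur.
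\end{proof}

\section{Generators of $\Gamma$}

Let $\F$ be a fundamental polyhedron of a discrete group $\Gamma$. Following \cite{JKR}, a \emph{side} is an intersection of two tiles that has dimension $n-1$. If $\F\cap\gamma\F$ is a side, then $\gamma$ is a \emph{side pairing transformation}, and so is $\gamma\inv$.

\begin{lemma}\label{Chain}
Let $J\subset X$ be connected. Any two tiles meeting $J$ are joined by a finite sequence of tiles meeting $J$ in which consecutive tiles share a side. In particular, the side pairing transformations generate $\Gamma$.
\end{lemma}

\begin{proof}
Remove from $X$ the tiles that miss $J$. What remains is open; let $U$ be its component containing $J$. Apply Lemma~\ref{Triangulation}(ii) to $U$, and replace each simplex by the tile containing it, omitting repetitions. For the last assertion take $J=X$.
\end{proof}

When the metric is not balanced, the heights of Lemma~\ref{Height} vary fastest in a direction outside the $\Q$-split torus. We show that this forces the generating set to be infinite.

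\begin{theorem}\label{Infinite}
Let $\Gamma$ be a lattice in $\Isom(X)$ for which the metric is not balanced. Then every Dirichlet domain $D(o)$ has infinitely many sides.
\end{theorem}

\begin{proof}
Let $\Gamma_1$ be a non-cocompact irreducible factor of $\Gamma$ for which the $c_v$ are not all equal. It acts on at least two factors of $X$, so it is arithmetic. Choose a cusp of $\Gamma_1$, and extend $x_0$ and $\fa_0^+$ arbitrarily to the other factors of $X$. Put $Y=\omega_1'$ and $N=\exp\fn_1$. We abbreviate $\phi_{tY}$ and $E_{tY}$ to $\phi_t$ and $E_t$.

The orbit $\Gamma o$ is a finite union of orbits of $\prod\Gamma_j$. So $b_Y$ attains a minimum on it, by Lemma~\ref{Height}. As all tiles are congruent, we may assume that the minimum is attained at $o$. Then
\begin{equation}\label{compare}
d(w,\phi_tq)^2\le E_t(q,w)\le E_t(o,w)\qquad\text{if }q\in\Gamma o,\ w\in D(q),\ t\geq0 .
\end{equation}
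Put $z_t=\phi_to=e^{t\tilde Y}o$, where $o=sx_0$, $s\in S$ and $\tilde Y=sY$. Since $E_t(o,z_t)=0$, inequality \eqref{compare} shows that $z_t\in D(o)$.

The space $\fg(1)\subset\fn_1$ on which $\ad\omega_1$ has eigenvalue $1$ is non-zero and defined over $\Q$. By \eqref{rational}, it meets each ideal $\fg_v$ belonging to $\Gamma_1$ non-trivially, and $\ad Y$ acts on this intersection by $c_v\inv$. Let $\lambda$ be the least of these numbers, and let $\mu$ be the mean of the eigenvalues of $\ad Y$ on $\fg(1)$. Then $\mu>\lambda$.

Let $\fn'\subset\fn_1$ be the sum of the eigenspaces of $\ad Y$ with eigenvalue greater than $\lambda$, and put $N'=\exp\fn'$. As $\fn'$ is an ideal of $\fs$, it has the same description in terms of $\tilde Y$. We claim that
\begin{equation}\label{slow}
\liminf_{t\to\infty}e^{\lambda t}d(\phi_tp,z_t)>0\qquad\text{for every }p\in X\setminus N'o .
\end{equation}
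Indeed, write $p=e^Vo$ with $V\in\fs\setminus\fn'$. Then $d(\phi_tp,z_t)=d(e^{V_t}o,o)$, where $V_t=e^{-t\ad\tilde Y}V\in\fs$. The $V_t$ are bounded, and $e^{\lambda t}|V_t|_o$ is bounded away from zero. The claim follows because $V\mapsto e^Vo$ is bi-Lipschitz on bounded subsets of $\fs$.

Choose a lattice $L$ in $\fg(1)$, consisting of rational vectors, with $\exp L\subset\Gamma_1$. Any sufficiently divisible one will do. Its covolume for the norm at $e^{tY}x_0$ is a constant times $e^{-\mu t\dim\fg(1)}$, and $d(e^{tY}x_0,z_t)$ is bounded. So Minkowski's theorem gives $0\neq U_t\in L$ with
\[
|U_t|_{z_t}\le Ce^{-\mu t}.
\]
By \eqref{rational}, $U_t\notin\fn'$.

Consider the arc $J_t=\{e^{aU_t}z_t:0\le a\le1\}$. It runs from the tile $D(o)$ to the tile $D(e^{U_t}o)$. We have $B(Y,U_t)=B(\tilde Y,U_t)=0$ and $|U_t|_o\le e^{Ct}|U_t|_{z_t}$. So Lemma~\ref{Taylor} gives, for $w\in J_t$,
\[
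E_t(o,w)=d(o,w)^2-d(o,z_t)^2\le\eta_t^2,\qquad\text{where }\eta_t=C\sqrt{1+t}\,e^{-\mu t}.
\]
By \eqref{compare} and Lemma~\ref{Excess}(i), it follows that
\begin{equation}\label{fast}
d(\phi_tq,z_t)\le2\eta_t\qquad\text{whenever }q\in\Gamma o\text{ and }D(q)\cap J_t\neq\emptyset .
\end{equation}

Now suppose that $D(o)$ has finitely many sides. The set $\Lambda=\{\nu\in N:\nu o\in\Gamma o\}$ is closed and discrete. It is invariant under left multiplication by the cocompact subgroup $\Gamma\cap N$, so it is a finite union of cosets. Therefore
\[
T=\{\nu\inv q:\ \nu\in\Lambda,\ q\in\Gamma o,\ D(q)\text{ and }D(\nu o)\text{ share a side}\}
\]
is finite. By \eqref{slow} and $\mu>\lambda$, we can fix $t$ such that $d(\phi_tp,z_t)>4\eta_t$ for all $p\in T\setminus N'o$.

Lemma~\ref{Chain} gives points $o=q_0,q_1,\dots,q_m=e^{U_t}o$ of $\Gamma o$ whose tiles meet $J_t$, and such that consecutive tiles share a side. Suppose that $q_j=\nu o$ with $\nu\in N'$. Then $p=\nu\inv q_{j+1}\in T$, and \eqref{fast} gives
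\[
d(\phi_tp,z_t)=d(\phi_tq_{j+1},\phi_tq_j)\le4\eta_t .
\]
Hence $p\in N'o$, and so $q_{j+1}\in N'o$. By induction $e^{U_t}o\in N'o$. This means that $U_t\in\fn'$, a contradiction.
\end{proof}

\section{Defining Relations of $\Gamma$}

Let $\F$ be a fundamental polyhedron of a discrete group $\Gamma$. Take a symbol $[\gamma]$ for each side pairing transformation $\gamma$. The \emph{pairing relations} are $[\gamma][\gamma\inv]=1$.

\begin{definition}
A point $x\in\F$ is an \emph{edge point} if it has a neighbourhood homeomorphic to $\R^{n-2}\times\R^2$, with $x$ at the origin, that meets exactly $m\ge3$ tiles, each in the product of $\R^{n-2}$ with a closed sector. List these tiles in cyclic order as $\gamma_0\F,\dots,\gamma_{m-1}\F$, with $\gamma_0=\gamma_m=1$. Consecutive ones share a side, and
\[
[\gamma_0\inv\gamma_1][\gamma_1\inv\gamma_2]\cdots[\gamma_{m-1}\inv\gamma_m]=1
\]
is the \emph{cycle relation} at $x$.
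\end{definition}

Up to inversion, this relation is constant on each \emph{edge}, that is, on each connected component of the set of edge points. The sequence $(\gamma_j)$ is what \cite{JKR} calls an edge loop. For a convex polyhedron in constant curvature, the word is the usual power of the cycle transformation.

The \emph{Poincar\'e presentation} of $\F$ has generators $[\gamma]$, subject to the pairing and cycle relations.

\begin{proposition}\label{Poincare}
The Poincar\'e presentation of $\F$ is a presentation of $\Gamma$. It is finite if $\F$ meets only finitely many tiles.
\end{proposition}

\begin{proof}
Let $\Delta$ be the group it defines. By Lemma~\ref{Chain}, the homomorphism $\pi:\Delta\to\Gamma$, $[\gamma]\mapsto\gamma$, is surjective.

We use the triangulation and the dual complex $\mathcal K$ of Lemma~\ref{Triangulation}. Label an oriented $1$-cell of $\mathcal K$, going from an $n$-simplex in $g\F$ to one in $g'\F$, by $[g\inv g']\in\Delta$, where $[1]=1$. By the pairing relations, reversing the orientation inverts the label.

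Consider the $2$-cell dual to an $(n-2)$-simplex $\sigma$. The open star of $\sigma$ is homeomorphic to $\R^{n-2}\times\R^2$. A tile containing $\sigma$ meets it in the product of $\R^{n-2}$ with a union of closed sectors. By \eqref{interior}, this union is a single sector or the whole plane.

Let $m$ be the number of tiles containing $\sigma$. The product of the labels around the $2$-cell is trivial if $m=1$, and is a pairing relator if $m=2$. If $m\ge3$, translate one of these tiles to $\F$. The interior points of $\sigma$ become edge points, and the product is a cycle relator. In all cases it is trivial in $\Delta$.

Fix an $n$-simplex in $\F$ as base vertex. Since $\mathcal K$ is simply connected, the product of the labels along a path from the base vertex depends only on the end point. By \eqref{interior}, each $g\F^\circ$ is connected. So Lemma~\ref{Triangulation}(ii) shows that this product takes the same value $\Phi(g)$ at all $n$-simplices of $g\F$. Clearly $\Phi(1)=1$.

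If $\gamma$ is a side pairing transformation, then $g\F\cap g\gamma\F$ contains an $(n-1)$-simplex. Hence $\Phi(g\gamma)=\Phi(g)[\gamma]$ for all $g\in\Gamma$. Every element of $\Delta$ is a product of generators, so $\Phi\circ\pi$ is the identity. Thus $\pi$ is injective.

Finally, each generator is determined by a tile meeting $\F$, and each cycle relation by a sequence of distinct such tiles. This proves the last assertion.
\end{proof}

We can now state the main results.

\begin{theorem}\label{Main}
Let $X$ be a symmetric space of non-compact type with any invariant Riemannian metric. Let $\Gamma$ be a discrete group of isometries of $X$ and $\F$ a Dirichlet domain of $\Gamma$. Then the side pairing transformations of $\F$, with the pairing and cycle relations, form a presentation of $\Gamma$. If $\Gamma$ is a lattice, the following are equivalent.
\begin{enumerate}[(a)]
\item The metric is balanced for $\Gamma$.
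\item $\F$ meets only finitely many of its translates.
\item The presentation is finite.
\item $\F$ has finitely many sides.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{Dirichlet} and Proposition~\ref{Poincare} give the first assertion, and show that (b) implies (c). Clearly (c) implies (d). Theorem~\ref{Infinite} shows that (d) implies (a), and Theorem~\ref{Finite} that (a) implies (b).
\end{proof}

\begin{theorem}\label{MainFord}
Let $R$ be the ring of integers of any number field. The side pairing transformations of the Ford domain, with the pairing and cycle relations, form a finite presentation of $\PSL_2(R)$.
\end{theorem}

\begin{proof}
Combine Lemma~\ref{Ford}, Theorem~\ref{FordFinite} and Proposition~\ref{Poincare}.
\end{proof}

In \cite{JKR}, sides and edges are defined as intersections of $\F$ with other tiles. So Theorem~\ref{FordFinite} also shows that the presentation in the form given there is finite for every real quadratic field.

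\begin{corollary}\label{Orders}
\begin{enumerate}[(i)]
\item Let $\OO$ be an order in a finite-dimensional simple $\Q$-algebra $A$, with $\SL_1(A\otimes\R)$ non-compact. Give the associated symmetric space $X$ the Killing metric. Then every Dirichlet domain of the image of $\SL_1(\OO)$ in $\Isom(X)$, a quotient by a finite subgroup, has a finite Poincar\'e presentation.
\item Let $\rho_i$ be the distance of curvature $-1$ on the $i$-th factor of $\Hy_{r,s}$. For the metric
\[
\rho^2=\sum_{i\le r}\rho_i^2+2\sum_{i>r}\rho_i^2,
\]
every Dirichlet domain of every lattice has a finite Poincar\'e presentation.
\item For the metric $\rho^2=\sum_i\rho_i^2$, a Dirichlet domain of $\PSL_2(R)$ has finitely many sides if and only if $K$ is totally real or totally imaginary.
\end{enumerate}
\end{corollary}

\begin{proof}
In (i), the image is a lattice by the theorem of Borel and Harish-Chandra \cite{Bor}. For (ii) and (iii), note that $\mathrm{diag}(\frac12,-\frac12)$ generates a unit speed geodesic in curvature $-1$. Its square for the Killing form is $2$ in $\mathfrak{sl}_2(\R)$ and $4$ in the real Lie algebra $\mathfrak{sl}_2(\mathbb C)$. So the metric in (ii) is proportional to the Killing metric, and the one in (iii) is so exactly when $rs=0$. Since $\PSL_2(R)$ is irreducible and non-cocompact, all three assertions follow from Theorem~\ref{Main}.
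\end{proof}

\appendix

\section{Appendix: A Topological Lemma}

\begin{lemma}\label{Triangulation}
Let $\F$ be a fundamental polyhedron. There is a locally finite triangulation of $X$ in which every tile is a union of closed $n$-simplices, and which has the following properties.
\begin{enumerate}[(i)]
\item Every $(n-1)$-simplex lies in exactly two $n$-simplices, and the link of every $(n-2)$-simplex is a circle.
\item If $U\subset X$ is open and connected, any two closed $n$-simplices meeting $U$ are joined by a finite sequence of such simplices in which consecutive ones share an $(n-1)$-face.
\item The dual complex $\mathcal K$, whose cells of dimension $0,1,2$ correspond to the simplices of dimension $n,n-1,n-2$, is simply connected.
\end{enumerate}
\end{lemma}

\begin{proof}
By {\L}ojasiewicz's theorem \cite{Loj}, an analytic manifold with a locally finite family of semianalytic subsets has a locally finite triangulation whose open simplices are analytic submanifolds, each contained in or disjoint from each member of the family. Apply this to the tiles. Each tile is the closure of its interior, so it is a union of closed $n$-simplices.

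In a triangulated manifold, links of dimension $0$ and $1$ are spheres. This is (i).

By transversality, removing the $(n-2)$-skeleton from $U$ leaves a connected set. Near each point of this set there is either one $n$-simplex, or two with a common $(n-1)$-face. This gives (ii).

Again by transversality, removing the $(n-3)$-skeleton from the contractible manifold $X$ leaves a simply connected set. This set deformation retracts onto the subcomplex of the barycentric subdivision spanned by the barycentres of the simplices of dimension at least $n-2$. By (i), that subcomplex is $\mathcal K$.
\end{proof}

\end{document}
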